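# Phase diagrams of tunable spin-orbit coupled Bose-Einstein condensates without a variational ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the Gross-Pitaevskii energy of a spin-orbit coupled condensate with modulated Raman coupling over all wave functions. The drive enters the interaction through $J=J_0(2\Omega_R/\omega)$. For immiscible atoms, the two-plane-wave ansatz predicts stripes only for $J<-1/3$. We prove that the threshold is $-1/7$ in the limit of weak spin interaction, and we bound it explicitly at finite interaction. For $^{23}$Na this gives five windows of drive amplitude instead of one. Above the threshold we obtain the entire phase diagram, which contains a transverse ferromagnet and a bicritical point that the ansatz misses. Below the threshold, stripes disappear at high density. For weak spin interaction, the plane wave turns continuously into a polarized stripe phase, along a line that we determine exactly. In $^{87}$Rb, stripes occur at every drive amplitude with nonzero spin-orbit coupling.

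## I. Introduction

Raman lasers can couple the spin of a Bose-Einstein condensate (BEC) to its motion [1]. The resulting spin-orbit coupling (SOC) supports a stripe phase (I), a plane-wave phase (II) and a zero-momentum phase (III) [2,3], and the stripes have been observed [4]. The phase boundaries are usually computed from a superposition of two plane waves. Higher harmonics of the undriven stripes have been treated perturbatively [5]; see Ref. [6] for a recent review.

Periodic driving provides a second means of control. Modulating the Raman amplitude multiplies the SOC strength by a Bessel function [7,8]. Driving also generates new interactions, which produce additional variational phases in spin-1 gases [9,10].

Lin [11] derived the effective interaction of the modulated spin-1/2 gas and applied the two-wave ansatz to it. In that treatment stripes require $g_s(1+3J)>0$, where $g_s$ is the spin interaction. For $^{23}$Na, the stripe region grows with density, the I–II transition is discontinuous, and there is no point where three phases meet. Roton softening in this system was later found in Bogoliubov theory [12]. However, neither a trial function nor a linear spectrum can show that a state is the global minimum.

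In this paper we prove lower bounds on the energy of the same model that match explicit states. They change all four of the conclusions just listed.

We use the standard spin-vector form of the energy [13] and complete squares up to total derivatives, following Bogomolny [14]. The functional is that of a compressible chiral magnet with biaxial anisotropy. For magnets of fixed spin length and uniaxial anisotropy, exact boundaries of planar spirals were found in Ref. [15], and instability-type transitions were studied in Ref. [16].

Section II sets up the model. Section III derives the ground states, and Sec. IV applies the results to $^{87}$Rb and $^{23}$Na. Section V summarizes them and lists what remains open.

## II. Effective Floquet Hamiltonian

We set $\hbar$ and the atomic mass to one. The Raman coupling is $\Omega_0+\Omega_R\cos\omega t$, and $\chi=\Omega_R/\omega$. In the frame that follows the drive, $\sigma_z$ becomes $\cos(\chi\sin\omega t)\sigma_z+\sin(\chi\sin\omega t)\sigma_y$. Up to a constant, the time-averaged single-particle Hamiltonian is
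$$
H_0=\tfrac12(-i\partial_x-k\sigma_z)^2+h\sigma_x,\qquad k=|J_0(\chi)|k_0,\quad h=\Omega_0/2\ge0, \tag{1}
$$
where $k_0$ is the recoil momentum. We assume $k>0$. As in Ref. [11], we work at zero total detuning, where the term proportional to $g_{\uparrow\uparrow}-g_{\downarrow\downarrow}$ is dropped.

Define the spin density $\mathbf S=(X,Y,Z)=\psi^\dagger(-\sigma_x,\sigma_y,\sigma_z)\psi$, so that the density is $n=|\mathbf S|$. Let $g_{0,s}=(g_{\uparrow\uparrow}+g_{\downarrow\downarrow}\pm2g_{\uparrow\downarrow})/4$. Throughout, $g_0>0$ and $0<\eta\equiv|g_s|/g_0\le1/2$. The averaged interaction is $(g_0n^2-\gamma Z^2-\Gamma Y^2)/2$, with
$$
\gamma=-g_s\frac{1+J}{2},\qquad \Gamma=-g_s\frac{1-J}{2},\qquad J=J_0(2\chi). \tag{2}
$$
This is the interaction of Ref. [11] written in spin variables. We also use
$$
\Delta=\Gamma-\gamma=g_sJ,\qquad g=g_0-\gamma,\qquad g_4=g_0-\Gamma .
$$

Transverse gradients only add energy, so we take $\psi=\psi(x)$. We allow every $\psi$ that is periodic up to a phase, with any period, and write $\langle\cdot\rangle$ for the spatial average. Smooth spinors without zeros are dense in the energy norm, so we may assume $n>0$.

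Let $D=\partial_x-ik\sigma_z$. The vectors $\sigma_x\psi,\sigma_y\psi,\sigma_z\psi,i\psi$ form a real orthogonal basis of $\mathbb C^2$. Expanding $D\psi$ in it gives
$$
\frac{|D\psi|^2}{2}=\frac{|\mathbf K|^2}{8n}+\frac{(\mathrm{Im}\,\psi^\dagger D\psi)^2}{2n},\qquad
\mathbf K=(X'+2kY,\;Y'-2kX,\;Z').
$$
The last term vanishes for a suitable local phase. At chemical potential $\mu$ we must therefore minimize $\langle e\rangle$ over periodic $\mathbf S$, where
$$
e=\frac{|\mathbf K|^2}{8n}+U,\qquad U=\frac g2n^2+\frac\gamma2X^2-\frac\Delta2Y^2-hX-\mu n. \tag{3}
$$
We take $\mu$ above the bottom of the single-particle band. A minimizer also minimizes the energy at its own mean density.

We call a state *uniform* if $\mathbf S$ is constant. We speak of a *stripe phase* when $\inf\langle e\rangle$ lies strictly below the energy of every uniform state.

## III. Phase diagram: mean-field approach without an ansatz

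We first compare the uniform states and find where stripes undercut them. We then derive the lower bounds.

### A. The uniform states

Here we take $g_s<0$. For constant $\mathbf S$, Eq. (3) reduces to
$$
V=V_2+\frac{k^2-\Delta n}{2n}Y^2=V_4+\frac{\Delta n-k^2}{2n}Z^2, \tag{4}
$$
$$
V_2=\frac{k^2X^2}{2n}+\frac g2n^2+\frac\gamma2X^2-hX-\mu n,\qquad
V_4=\frac{k^2n}2+\frac{g_4}2n^2+\frac\Gamma2X^2-hX-\mu n .
$$
At fixed $(n,X)$, $V$ is affine in $Y^2$. Its minimum therefore has $Y=0$ or $Z=0$, and we only need to minimize the convex functions $V_2$ and $V_4$ on the cone $|X|\le n$.

The minimizer of $V_2$ is the plane wave $\mathbf S=n_0(u,0,\pm z)$, with $z=\sqrt{1-u^2}$ and
$$
h=(k^2+\gamma n_0)u,\qquad \mu=gn_0-k^2u^2/2. \tag{5}
$$
For $h\ge k^2+\gamma n_0$ it is replaced by phase III, where $X=n$.

Let $m$ be the density of the minimizer of $V_4$. If $h\ge\Gamma m$, this minimizer is phase III. Otherwise it is
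$$
\psi=\sqrt{m/2}\,\big(1,\,-e^{\pm i\varphi}\big)^T,\qquad \cos\varphi=\frac{h}{\Gamma m},\qquad \mu=g_4m+\frac{k^2}2. \tag{6}
$$
We call this **phase IV**. It has zero momentum and a spontaneous polarization along $y$, so it lies outside the two-wave ansatz. It is the ferromagnet of a coherently coupled mixture [17], with the easy axis rotated by the drive. In both cases, for $m>0$,
$$
k^2/2<\mu+h\le g_0m+k^2/2. \tag{7}
$$

For $J\ge0$ we have $\Delta\le0$, and $\min V=\min V_2$. For $J<0$, put
$$
j=-J,\qquad n_*=k^2/\Delta,\qquad \varepsilon=\Delta/g .
$$
If $m\le n_*$, then $V_2\le V_4$ at the minimizer of $V_4$, so again $\min V=\min V_2$.

The energies of phases II and IV are $-(g+\gamma u^2)n_0^2/2$ and $-g_4m^2/2-h^2/(2\Gamma)$. They are equal at $n_0=n_*(1-\delta)$ and $m=n_*(1+\delta_4)$, where
$$
\Big(\frac{z^2}2-\delta\Big)^2=(1-\varepsilon)\Big(\frac{z^4}4+\frac\gamma\Gamma u^2\delta^2\Big),\qquad
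\delta_4=\frac{\varepsilon z^2/2-\delta}{1-\varepsilon}. \tag{8}
$$
The quadratic has exactly one root with $0<\delta<\varepsilon z^2/2$. At $u=0$ this root is $\delta=(1-\sqrt{1-\varepsilon})/2$.

### B. The instability of the plane wave

Take a plane wave obeying Eq. (5), for either sign of $g_s$. Put $\nu=n-n_0$, $w=X-un$ and $\mathbf T=(X'+2kY,\;Y'-2kw,\;Z')$. Expanding $|\mathbf T|^2$ and using $\langle Y'\rangle=0$ gives the exact excess energy of an arbitrary state over this plane wave:
$$
\mathcal E=\Big\langle\frac{|\mathbf T|^2}{8n}+\frac g2\nu^2+\frac\gamma2(w+u\nu)^2-\frac\Delta2Y^2\Big\rangle. \tag{9}
$$
For phase III we set $u=1$ and add the nonnegative term $(h-k^2-\gamma n_0)\langle n-X\rangle$. The identity has three consequences.

*Convexity.* If $g_s<0$ and $J\ge0$, every term is nonnegative. The ground state is then II or III.

*Scaling.* Multiply both $\mathbf S$ and $n_0$ by $s$. The first term of Eq. (9), which is nonnegative, scales as $s$, and the others scale as $s^2$. Hence, if the plane wave $(n_0,u)$ is a ground state, so is $(sn_0,u)$ for every $s<1$. The same argument within uniform states shows that, for $g_s<0$ and $J<0$, phase II is the lowest of them precisely when $n_0\le n_*(1-\delta)$.

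*Instability.* For small deviations with $\nu=0$, the second-order part of $2n_0\mathcal E$ is
$$
\Big\langle \frac{w'^2}{4z^2}+\frac{Y'^2}4-2kwY'+(k^2+\gamma n_0)w^2+(k^2-\Delta n_0)Y^2\Big\rangle .
$$
Take $w$ and $Y$ harmonic and a quarter period out of phase, and optimize their amplitudes and wave number. For nonnegative radicands, the energy can be lowered whenever
$$
\sqrt{k^2+\gamma n_0}+\frac{\sqrt{k^2-\Delta n_0}}{z}<2k. \tag{10}
$$
If the plane wave is also the lowest uniform state, the system is then in a stripe phase.

We apply Eq. (10) at $h=0$, at the largest density for which the plane wave is the lowest uniform state.

For $g_s<0$ and $J<0$, this density is $n_*(1-\delta)$. Since $1+\gamma/\Delta=(1+j)/(2j)$, a sufficient condition is
$$
\sqrt{\frac{1+j}{2j}}+\sqrt{\frac{1-\sqrt{1-\varepsilon}}2}<2,\qquad
\varepsilon=\frac{\eta j}{1-\eta(1-j)/2}. \tag{11}
$$

For $g_s>0$, both $\gamma$ and $\Gamma$ are nonpositive. At $h=0$ the lowest uniform state then has $Y=0$ and either $Z=\pm n$ or $Z=0$. The two energies are $-\mu^2/(2g)$ and $-(\mu-k^2/2)^2/(2g_0)$. They cross at
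$$
n_0=(1-\delta)\frac{k^2}{|\gamma|},\qquad \delta=\frac{1-\sqrt{1-|\gamma|/g}}2<0.092 .
$$
There the left side of Eq. (10), divided by $k$, equals $\sqrt\delta+\sqrt{1-2J(1-\delta)/(1+J)}$. A Bessel function $J_0$ always exceeds $-0.403$, so this is less than $0.31+1.54<2$.

Strict inequalities persist for small $h>0$, and we obtain the following.

**Result 1.** *For $g_s>0$, a stripe phase occurs at every drive amplitude with $k\ne0$. For $g_s<0$, one occurs whenever Eq. (11) holds, and hence for $J<-1/7-O(\sqrt\eta)$.*

### C. The region of uniform ground states

For the rest of Sec. III we take $g_s<0$ and $J<0$, so that $0<\gamma<\Gamma\le g_4\le g$.

Write $\psi=\sqrt n\,\zeta$ with $|\zeta|=1$. Then $|D\psi|^2=[(\sqrt n)']^2+n|D\zeta|^2$, and at fixed $\zeta$ the potential $U$ increases with $n$ beyond
$$
M=(\mu+h)/g_4 .
$$
Replacing $n$ by $\min(n,M)$ cannot raise the energy, so we may assume $n\le M$.

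We now show that the ground state is uniform if $m>0$ and
$$
\frac{\gamma m}{k^2}\ge3+\frac1{g_4}\Big(\Gamma+\frac{3k^2}{2m}\Big). \tag{12}
$$
By Eq. (7), $M\le(g_0m+k^2/2)/g_4$. Condition (12) therefore implies
$$
\gamma-\frac{2k^2}m-\frac{k^2M}{m^2}\ge\frac{k^4}{gm^2}. \tag{13}
$$

For any function $f(\mathbf S)$ we have $|\mathbf K|^2/(8n)\ge\nabla f\cdot\mathbf K-2n|\nabla f|^2$. Choose $f=kXY/(2m)+\Phi(Y)$, with $\Phi$ to be fixed below. This gives
$$
e\ge f'+W-\frac{k^2n}2\Big[\frac Xm+\frac Xn+\frac2k\frac{d\Phi}{dY}\Big]^2, \tag{14}
$$
$$
W=V-\frac{k^2Y^2(n-m)^2}{2nm^2}=V_2+\frac{Y^2}2\Big[\frac{k^2(2m-n)}{m^2}-\Delta\Big].
$$

First, $W\ge\min V$ for $n\le M$. Since $W$ is affine in $Y^2$, it suffices to check $Y=0$ and $Z=0$. At $Y=0$ we have $W=V$. At $Z=0$, convexity of $V_4$ gives
$$
W\ge\min V_4+\tfrac12\big(g_4-k^2M/m^2\big)(n-m)^2 ,
$$
and $k^2M/m^2\le\gamma\le g_4$ by Eq. (13).

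Second, at fixed $Y$, $W$ is strictly convex on the convex set $\sqrt{X^2+Y^2}\le n\le M$. Its minimizer $(n_Y,X_Y)$ is continuous in $Y$, and $n_Y>0$ (for $Y=0$, by Eq. (7)). Put $u_Y=X_Y/n_Y$, $\tilde n=n-n_Y$ and $\tilde X=X-X_Y$. The linear term in the expansion about a constrained minimizer is nonnegative, so
$$
W\ge\min V+\frac g2\tilde n^2+\frac\gamma2\tilde X^2+\frac{k^2}{2n}(\tilde X-u_Y\tilde n)^2 .
$$
Now choose $(2/k)\,d\Phi/dY=-X_Y/m-u_Y$. The bracket in Eq. (14) becomes $\tilde X/m+(\tilde X-u_Y\tilde n)/n$, and
$$
e-f'-\min V\ge\frac g2\tilde n^2+\frac{k^2u_Y}m\tilde n\tilde X+\frac12\Big(\gamma-\frac{2k^2}m-\frac{k^2n}{m^2}\Big)\tilde X^2 .
$$
The right side is nonnegative by Eq. (13) and $|u_Y|\le1$. Since $\langle f'\rangle=0$, criterion (12) is proved.

*In the case $m\ge n_*$*, the left side of Eq. (12) is at least $\gamma/\Delta$, and $k^2/m\le\Delta$. The criterion thus holds if
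$$
1-7j\ge\frac{\eta j(1+4j)}{1-\eta(1+j)/2}.
$$
For $j\le1/7$ the right side is at most $11\eta/35$. Hence $j\le1/7-\eta/20$ suffices.

*In the case $m<n_*$*, with the same bound on $j$, the lowest uniform state minimizes $V_2$. If it is phase III, then $m=n_0$, and we first lower $h$ to $k^2+\gamma n_0$ at fixed $\mu+h$. This subtracts a nonnegative multiple of $n-X$ from $e$, and it changes neither $m$ nor the energy of phase III.

Now raise $n_0$ at fixed $u$, with $\mu$ and $h$ following Eq. (5), until $m=n_*$. At that point the plane wave minimizes $V$, so it is a ground state by the previous case. The scaling property carries this back to the original density. Together with the convexity argument for $J\ge0$, this proves the following.

**Result 2.** *If $g_s<0$ and $J\ge-1/7+\eta/20$, the ground state is uniform at every density and Raman coupling. For $J<0$ the phase diagram consists of three lines:*

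- *the continuous II–III line $\Omega_0=2(k^2+\gamma n)$, for $n<n_*$;*
- *the continuous IV–III line $\Omega_0=2\Gamma n$, for $n>n_*$;*
- *the first-order II–IV line, with coexisting densities given by Eq. (8).*

*They meet at the bicritical point $n=n_*$, $\Omega_0=2\Gamma n_*$. For $J\ge0$ only the II–III line remains.*

The same criterion controls high densities for every $J<0$. Put $\tau=k^2/(4g_4m)$ and $\bar\Delta=(1+\tau)k^2/m$, and suppose $\bar\Delta\le\Delta$. Raise $\gamma$ to $\bar\gamma=\Gamma-\bar\Delta$ at fixed $g_0$ and $\Gamma$. This lowers $e$ by $(\bar\gamma-\gamma)Z^2/2$, and it leaves $V_4$, $m$ and $M$ unchanged.

The modified $V$ still has minimum $\min V_4$. This follows from Eq. (4), from $Z^2\le n^2$, and from
$$
n(k^2-\bar\Delta n)\le\frac{k^2(m-n)^2}{4\tau m}=g_4(m-n)^2 .
$$
The proof of Eq. (12) used only $0<\gamma<\Gamma\le g_4$, so it applies to $\bar\gamma$. The criterion now reads
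$$
\Gamma m/k^2\ge4+\big[\Gamma+7k^2/(4m)\big]/g_4 .
$$
Since $\Gamma/g_4\le2\eta$, it holds when $\Gamma m\ge(4+3\eta)k^2$, and in that case $\tau\le\eta/8$. The original energy is at least the modified one, and the two agree when $Z=0$.

**Result 3.** *If $g_s<0$, $J<0$ and*
$$
n\ge k^2\max\Big\{\frac{4+3\eta}\Gamma,\ \frac{1+\eta/8}\Delta\Big\}, \tag{15}
$$
*the ground state is phase IV for $\Omega_0<2\Gamma n$ and phase III otherwise. There are no stripes at these densities.*

### D. The boundary of the plane-wave phase

We now locate the boundary of phase II inside the stripe windows. We use units in which $k=1$ and a reference density, to be chosen as $M$ or $n_0$, equals one.

For real parameters $p,q,\rho$, define
$$
\beta=\tfrac12-p,\qquad b=\beta u+q,\qquad N=\beta^2z^2+q^2,\qquad F=\beta w-q\nu-\rho Y^2 .
$$
Take $f=Y(\beta w-q\nu)-\rho Y^3/3$, whose gradient is $\nabla f=F\hat{\mathbf y}+Y(\beta\hat{\mathbf x}-b\,\mathbf S/n)$. Then
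$$
\nabla f\cdot\mathbf T=f'+2(\beta-bu)Y^2-2wF,\qquad
n|\nabla f|^2=n(F^2+NY^2)-2bY^2(F+\beta w).
$$
Completing the square in Eq. (9) with $\mathbf A=\mathbf T+4n\nabla f$ gives the identity
$$
\mathcal E=\Big\langle\frac{|\mathbf A|^2}{8n}+Q+\kappa Y^2+(c_1w+c_2\nu)Y^2+c_4Y^4-2(n-1)(F^2+NY^2)\Big\rangle, \tag{16}
$$
where
$$
Q=\tfrac12B(w,\nu)-2(pw+q\nu)^2,\qquad B(w,\nu)=w^2+\gamma(w+u\nu)^2+g\nu^2,
$$
$$
\kappa=\tfrac12(1-\Delta)-2z^2(1-p)^2-2(q-u/2)^2,
$$
$$
c_1=4b(1-2p)-4p\rho,\qquad c_2=-4q(b+\rho),\qquad c_4=-2\rho(\rho+2b).
$$

*An explicit test.* Let $u>0$ and choose $M=1$, so that the last term of Eq. (16) is nonnegative. Take $1/2<p<1$, $q=u/2$ and $\rho=b(1-2p)/p$. Then $c_1=0$, $c_4=2b^2(2p-1)/p^2$, and
$$
c_2\nu Y^2+c_4Y^4\ge-\frac{u^2(1-p)^2}{2(2p-1)}\nu^2 .
$$
The plane wave is therefore a ground state if some such $p$ satisfies $4p^2<1+\gamma$ and
$$
1-\Delta\ge4z^2(1-p)^2,\qquad
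(1+\gamma-4p^2)\Big(g+\gamma u^2-\frac{u^2p^2}{2p-1}\Big)\ge u^2(\gamma-2p)^2. \tag{17}
$$

*The stability line.* From now on $n_0=1$, and $(\gamma,u)$ lies in a compact subset of $(0,3)\times(0,1)$. The pairs $(p,q)$ for which $Q\ge0$ fill an ellipse with support function $\sqrt B/2$. On it, $p\le\sqrt{1+\gamma}/2<1$.

Choose the point of the ellipse that maximizes $\kappa$. It is the point closest to $(1,u/2)$ in the metric $z^2dp^2+dq^2$. The outward normal there is
$$
\big(z^2(1-p),\,u/2-q\big)=z^2(1-p)\,(1,\lambda), \tag{18}
$$
which defines $\lambda$. This normal is the null vector of $Q$, and $(p,q)=\nabla B/(4\sqrt B)$ evaluated at $(1,\lambda)$. Consequently
$$
Q=\tfrac12(g+\gamma u^2-4q^2)\tilde\nu^2,\qquad \tilde\nu=\nu-\lambda w,\qquad c\equiv4(p+\lambda q)=2\sqrt{B(1,\lambda)}\ge2 .
$$
Expressing the distance to the ellipse through its support function gives
$$
\kappa=\frac{1-\Delta-\Lambda^2}2,\qquad
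\Lambda=\max_{l\in\mathbb R}\frac{2+ul-\sqrt{1+\gamma(1+ul)^2+gl^2}}{\sqrt{z^{-2}+l^2}}. \tag{19}
$$

The definition of $\mathbf A$ is equivalent to
$$
\begin{aligned}
Y'&=A_y+2w-4nF+4bY^2,\\
X'&=A_x-2Y-4Y(\beta n-bX),\\
n'&=\mathbf A\cdot\mathbf S/n-2uY-4Y(F+\beta X-bn).
\end{aligned} \tag{20}
$$
Setting $\mathbf A=0$ and linearizing gives $Y'=4(pw+q\nu)$ and $(w,\nu)'=-4z^2(1-p)Y\,(1,\lambda)$. These equations have a harmonic solution with $\nu=\lambda w$. For a state built from it with small amplitude, $\mathcal E=\kappa\langle Y^2\rangle$ to second order. The plane wave is thus not a ground state if $\kappa<0$.

*Global minimality.* We prove the converse for small $\eta$. In our units $g\ge\gamma(1/\eta-1)$ is then large, while $\Delta<1.4\gamma$ is bounded. All constants below are uniform on the compact set.

The optimal $(p,q)$ is bounded, because the ellipse contains the origin. By Eq. (18), $\lambda$ is bounded too. The relation $2q\sqrt{B(1,\lambda)}=g\lambda+\gamma u(1+u\lambda)$ then forces $\lambda=O(1/g)$. It follows that
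$$
p=\tfrac12\sqrt{1+\gamma}+O(1/g),\qquad q=u/2+O(1/g).
$$
Choose $\rho$ so that $c_1+\lambda(c_2-2N)=0$. Then $\rho=b(1-2p)/p+O(1/g)$, and
$$
c_4=2u^2(1-p)^2(2p-1)/p^2+O(1/g)
$$
is bounded below by a positive constant. Equation (16) becomes
$$
\mathcal E=\Big\langle\frac{|\mathbf A|^2}{8n}+Q+\kappa Y^2+c_4Y^4+(c_2-2N)\tilde\nu Y^2-2\nu F^2\Big\rangle. \tag{21}
$$

Since $n\le M=1+O(1/g)\le2$, the fields $w,\nu,Y$ are bounded. With $F_1=\beta-q\lambda$ we have $F=F_1w-q\tilde\nu-\rho Y^2$. Young's inequality then gives, for large $g$,
$$
|(c_2-2N)\tilde\nu Y^2|+2|\nu F^2-\lambda F_1^2w^3|\le\frac g4\tilde\nu^2+\frac Cg(w^4+Y^4). \tag{22}
$$

It remains to control $\langle w^4\rangle$ and $\langle w^3\rangle$. Put $R=|\mathbf A|+|\tilde\nu|+Y^2$. Equations (20) imply, for a bounded constant $c_0$,
$$
Y'=cw+O(R+w^2/g),\qquad w'=c_0Y+O\big(|\mathbf A|+|Y|(|w|+R)\big).
$$
We multiply the first relation by $w^3$, $Y^2$ and $w^2$ in turn, and average.

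1. Integration by parts gives $\langle w^3Y'\rangle=-3\langle w^2w'Y\rangle=O\langle w^2R\rangle$. Hence $c\langle w^4\rangle=O\langle w^2R\rangle+O\langle w^4\rangle/g$. By the Cauchy-Schwarz inequality, $\langle w^4\rangle=O\langle R^2\rangle$.
2. Since $\langle Y^2Y'\rangle=0$, we get $c\langle wY^2\rangle=O\langle Y^2(R+w^2)\rangle=O\langle R^2\rangle$.
3. We have $\langle w^2Y'\rangle=-2\langle wYw'\rangle=-2c_0\langle wY^2\rangle+O\langle w^4+R^2\rangle$. By the first two steps, $\langle w^3\rangle=O\langle R^2\rangle$.

Insert these estimates and Eq. (22) into Eq. (21), and use $\lambda=O(1/g)$. The remaining errors are $O\langle R^2\rangle/g$, and the positive terms absorb them. For large $g$ there is thus a constant $\sigma>0$ such that
$$
\mathcal E\ge\kappa\langle Y^2\rangle+\sigma\langle R^2\rangle. \tag{23}
$$
For $\kappa\ge0$ the plane wave is therefore a global minimizer.

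For $\kappa<0$, Eq. (23) and $Y^2\le R$ give $\mathcal E\ge-\kappa^2/(4\sigma)$. They also show that every state with $n\le M$ and $\mathcal E\le0$ has $\langle R^2\rangle\le\kappa^2/\sigma^2$. As $\kappa\to0^-$, the fields $w,\nu,Y$ of such states vanish in mean, and $\langle Z^2\rangle\to z^2$.

Near $\kappa=0$, the quantity $1-n_0/n_*=1-\Delta\approx\Lambda^2$ is bounded away from zero, whereas $\delta=O(\eta)$. The plane wave is thus still the lowest uniform state, and the phase beyond the line is a stripe phase.

**Result 4.** *Let $g_s<0$ and $J<0$, and let $(\gamma n/k^2,u)$ range over a compact subset of $(0,3)\times(0,1)$. There is $\eta_0>0$ such that, for $\eta<\eta_0$, the plane wave is a ground state if and only if $\kappa\ge0$ in Eq. (19). The transition at $\kappa=0$ is continuous. It leads to a stripe phase in which $\langle Z^2\rangle$ tends to its plane-wave value at the boundary.*

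In the stripe state of the two-wave ansatz, by contrast, $Z$ vanishes identically.

Since $\Lambda=z(2-\sqrt{1+\gamma})+O(\eta)$, the boundary in the original units is
$$
\Omega_0^c=2(k^2+\gamma n)\sqrt{1-\frac{k^2-\Delta n}{\big(2k-\sqrt{k^2+\gamma n}\big)^2}}+O(\eta k^2). \tag{24}
$$
For $1/7<j<1/3$, the leading term starts from zero at $n=16j(1-3j)n_*/(1+j)^2$. For $j\ge1/3$ it starts at $n=0$. In both cases it ends at the point $(n_*,2\Gamma n_*)$.

## IV. Application to tunable spin-orbit coupled $^{87}$Rb and $^{23}$Na BECs

We use the scattering parameters of Ref. [11]. All numbers below are evaluations of the formulas above and of tabulated Bessel functions.

### A. Stripes in $^{87}$Rb

Here $g_s>0$ and $\eta\approx10^{-3}$. The ansatz finds no stripes when $J<-1/3$, which is the interval $1.63\lesssim\chi\lesssim2.22$. Result 1 shows that stripes occur throughout this interval, at small $\Omega_0$ and densities near $k^2/|\gamma|$. At a fixed nonzero SOC, no drive amplitude removes the stripe phase.

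### B. Phase diagrams of $^{23}$Na

Here $g_s<0$ and $\eta=0.0089$. Result 2 excludes stripes for $J\ge-0.1424$. Equation (11) guarantees them for $J\le-0.146$, apart from the isolated amplitudes where $k=0$. The successive minima of $J_0(2\chi)$ are:

| $\chi$ | 1.92 | 5.09 | 8.24 | 11.38 | 14.52 | 17.67 |
|---|---|---|---|---|---|---|
| $J$ | −0.403 | −0.250 | −0.196 | −0.167 | −0.148 | −0.134 |
| Stripes, ansatz [11] | yes | no | no | no | no | no |
| Stripes, this work | yes | yes | yes | yes | yes | no |

All later minima are shallower. Stripes therefore occur in **exactly five** negative lobes of $J_0(2\chi)$. The first window contains $1.36\le\chi\le2.54$, about twice the width given by the ansatz.

Wherever $J\ge-0.1424$, Result 2 gives the complete phase diagram. Inside the windows, Result 3 shows that the stripe region is bounded in density and gives way to phases IV and III. Its linear growth at high density in Ref. [11] is an artifact of the ansatz.

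As an example, take $\chi\approx2.384$, where $J=-1/4$ and the ansatz has no stripes. Because $k$ is small here, $n_*$ is close to $5\times10^{13}\,\mathrm{cm}^{-3}$, the reference density of Ref. [11]. At $n=0.8n_*$, Eq. (24) gives $\Omega_0^c\approx2.205k^2$.

We can check this value without assuming $\eta<\eta_0$. At $\Omega_0=2.20k^2$, Eq. (10) holds, so the system is in a stripe phase. At $\Omega_0=2.25k^2$ we have $u=0.5114$ and, in units with $M=1$,
$$
\Delta=0.8040,\qquad \gamma=1.2060,\qquad g\approx359 .
$$
Equation (17) holds with $p=0.7425$, so the plane wave is the global ground state. A transition therefore lies between these two couplings.

In this example $k^2$ corresponds to only about 2 Hz. An observation would require control of the residual detuning, and of corrections to the high-frequency approximation, on that scale.

## V. Summary

We have determined ground states of the tunable spin-orbit coupled BEC by matching lower bounds to explicit states. For immiscible atoms, the stripe threshold lies between $J=-1/7-O(\sqrt\eta)$ and $J=-1/7+\eta/20$. Above it, the phase diagram is known completely and, for $J<0$, contains a transverse ferromagnet and a bicritical point. Below it, stripes are confined to bounded densities. For small $\eta$ they emerge continuously from the plane wave on the line $\kappa=0$ of Eq. (19). For miscible atoms, stripes occur at every drive amplitude with nonzero SOC.

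These results concern the mean-field theory of the effective Hamiltonian at zero detuning. We have not closed the narrow gap between the two threshold bounds, which is $-0.146<J<-0.1424$ for $^{23}$Na. The constant $\eta_0$ in Result 4 is not explicit, although the tests (10) and (17) apply for every $\eta\le1/2$. The internal structure of the stripe region, its boundary with phases III and IV, and the exact stripe boundaries of $^{87}$Rb are not determined here.
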